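# A short proof of the Koolen–Yang–Yang generalization of Hoffman's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koolen, Yang and Yang determined the structure of graphs with smallest eigenvalue at least $-t-1$ whose vertex neighbourhoods are large and not too dense. We give a short proof of their main theorems. In a Gram representation of the graph, a variance estimate shows that the centroids of large cliques are almost orthonormal. Bessel's inequality, rounded to integers, then gives the structure. The proof uses only Cauchy–Schwarz and Ramsey's theorem, and its constant is explicit.

## 1. The theorem

Let $G$ be a finite simple graph with vertex set $V$, adjacency matrix $A$ and smallest eigenvalue $\lambda_{\min}(G)$. Write $d(x)$ for the degree of $x$, and $\bar d(G_x)$ for the average degree of the graph induced on the neighbours of $x$. A *$p$-plex* is a vertex set in which every vertex is non-adjacent to at most $p-1$ of the others.

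The conclusion of the theorem is phrased in the language of Woo and Neumaier [WN].

A *Hoffman graph* with *slim graph* $G$ is obtained by adding pairwise non-adjacent *fat* vertices to $G$, each with a neighbour in $V$. It is *$t$-fat* if every vertex of $G$ has at least $t$ fat neighbours. Its *special matrix* is $A-NN^{T}$, where $N$ is the $0/1$ incidence matrix between $V$ and the fat vertices.

If the special matrix is block diagonal, the Hoffman graph is the *sum* of the Hoffman graphs induced on the blocks together with their fat neighbours. For a family $\mathfrak H$, an *$\mathfrak H$-line Hoffman graph* is a sum of induced Hoffman subgraphs of members of $\mathfrak H$, possibly with some fat vertices deleted.

Let $\mathfrak h^{(t+1)}$ be one slim vertex with $t+1$ fat neighbours, so that its special matrix is $(-t-1)$. The finite family $\mathfrak G(t)$ consists of $\mathfrak h^{(t+1)}$ and all Hoffman graphs with special matrix
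$$\sigma\sigma^{T}-(t+1)I,$$
where $\sigma$ is a $\pm1$ vector in which each sign occurs at least once and at most $t$ times.

**Theorem.** *Let $s,t$ be positive integers with $s\in\{t-1,t\}$, and put*
$$K=2(2t+2)^{6(t+1)^2}+t(t^2+1).$$
*Let $\lambda_{\min}(G)\ge -t-1$. Suppose that every vertex $x$ has $d(x)>K$ and satisfies at least one of the following conditions:*

- **(P)** *every $(t^2+1)$-plex containing $x$ has at most $(d(x)-K)/s$ vertices;*
- **(D)** $\bar d(G_x)\le (d(x)-K)/s$.

*Then the following hold.*

- **(a)** *If $s=t-1$, then $G$ is the slim graph of a $t$-fat $\mathfrak G(t)$-line Hoffman graph.*
- **(b)** *If $s=t$, then $G$ is the slim graph of a $(t+1)$-fat $\{\mathfrak h^{(t+1)}\}$-line Hoffman graph, and $G$ is the intersection graph of a linear $(t+1)$-uniform hypergraph.*

### Previous work

Cameron, Goethals, Seidel and Shult [CGSS] proved that a connected graph with $\lambda_{\min}\ge-2$ and more than 36 vertices is a generalized line graph. Hoffman [H2] reached the same conclusion without root systems, for any fixed lower bound on $\lambda_{\min}$ exceeding $-1-\sqrt2$, assuming large minimum degree.

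The theorem above is due to Koolen, Yang and Yang [KYY], with an unspecified constant and the same condition at all vertices. Conditions (P) and (D) give their main Theorems 5.2 and 5.3, and part (b) gives their Theorems 1.2 and 1.3. Their Theorems 1.4 and 1.5 are the case $t=2$ of (a), as explained in §3.

Besides Ramsey's theorem, their proof uses:

1. the Hoffman–Ostrowski limit theorem (see [JKMT]);
2. an equivalence relation on large maximal cliques, and the resulting quasi-cliques, from Kim, Koolen and Yang [KKY];
3. the theorem of [KKY] that small subgraphs of the associated Hoffman graph can be realized in $G$, with cliques in place of fat vertices;
4. a classification based on nine types of forbidden matrices, and two further families of forbidden Hoffman graphs that control the quasi-cliques.

Koolen, Ge, Lv and Yang [KGLY] simplified this machinery and obtained explicit constants for $t=2$. They make the extra assumption that non-adjacent vertices have boundedly many common neighbours. I know of no earlier proof of the full theorem other than the one in [KYY].

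### What is new

The contribution is the proof, which uses none of items 1–4. They are replaced by one variance estimate (Lemma 1) and one rounded inequality (Lemma 2). As by-products, $K$ is explicit, and the choice between (P) and (D) may depend on the vertex. In §3 we also show, using a recent clique theorem, that $K=O(t^{12})$ suffices.

Several ideas are borrowed. Gram representations come from [CGSS], and the representation of fat vertices by orthonormal vectors from [WN]. Hoffman [H1, H2] used the fact that a vertex is adjacent to very few or almost all vertices of a large clique. Our sets $Q(C)$ are a variant of the quasi-cliques of [KKY]. Large Ramsey cliques are used geometrically in work on equiangular lines [BDKS]. The count in Step 3 and the handling of the two types of nonzero block in Step 4 follow [KYY], and are given here in full.

## 2. The proof

Put
$$\lambda=t+1,\qquad L=4\lambda^2,\qquad n=L^3,\qquad \varepsilon=L^{-2},$$
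so that $\lambda^2/n=\varepsilon/4$. The matrix $M=A+\lambda I$ is positive semidefinite. We may therefore regard the vertices as Euclidean vectors with $\langle x,y\rangle=M_{xy}$.

### Step 1. Centroids of cliques are almost orthonormal

For a clique $C$ with exactly $n$ vertices, let $c=\mathbb E_{y\in C}\,y$ be its centroid, where $\mathbb E$ denotes the average. If $x\in C$, then $\langle x,c\rangle=1+t/n$. If $x\notin C$, then $\langle x,c\rangle$ is the proportion of $C$ adjacent to $x$.

Thus $\langle x,c\rangle\in[0,1+\varepsilon]$ for every vertex $x$. By averaging, $\langle c',c\rangle\in[0,1+\varepsilon]$ for any two such centroids, and $\|c\|^2=1+t/n\le\lambda$.

**Lemma 1.** *Let $x$ be a vertex, and let $c,c'$ be the centroids of $n$-cliques $C,C'$. Then each of $\langle x,c\rangle$ and $\langle c',c\rangle$ is within $\varepsilon$ of $0$ or $1$.*

*Proof.* Let $u$ be any vector with $\|u\|^2\le\lambda$. For $y\in C$ put $a_y=\langle u,y-c\rangle$, and let $S=\sum a_y^2$ and $v=\sum a_y\,y$. Since $\sum a_y=0$ and the Gram matrix of $C$ is $tI+J$, where $J$ is the all-ones matrix, we have
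$$\langle u,v\rangle=S,\qquad \|v\|^2=tS.$$
Cauchy–Schwarz gives $S^2\le\lambda tS$, so $S\le\lambda^2$. Therefore
$$\mathbb E_{y\in C}\langle u,y\rangle^2=\langle u,c\rangle^2+S/n\le\langle u,c\rangle^2+\varepsilon/4. \tag{1}$$

An integer is at most its square, so (1) with $u=x$ gives
$$\langle x,c\rangle=\mathbb E_{y\in C}\langle x,y\rangle\le\mathbb E_{y\in C}\langle x,y\rangle^2\le\langle x,c\rangle^2+\varepsilon/4 .$$
Average this over $x\in C'$, and apply (1) to the clique $C'$ with $u=c$:
$$\langle c',c\rangle\le\mathbb E_{x\in C'}\langle x,c\rangle^2+\varepsilon/4\le\langle c',c\rangle^2+\varepsilon/2 .$$
So each inner product $p$ in the statement satisfies $p(1-p)\le\varepsilon/2$. Together with $0\le p\le1+\varepsilon$, this proves the lemma. ∎

Define
$$Q(C)=\{x\in V:\langle x,c\rangle>1/2\}.$$
This set contains $C$ and every vertex adjacent to all of $C$.

If $\langle c,c'\rangle\ge1-\varepsilon$, then $\|c-c'\|^2\le4\varepsilon$, and hence
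$$|\langle x,c\rangle-\langle x,c'\rangle|\le2\sqrt{\lambda\varepsilon}<1-2\varepsilon\qquad\text{for all }x\in V.$$
By Lemma 1, this forces $Q(C)=Q(C')$.

Let $\mathcal Q$ be the family of distinct sets $Q(C)$. For each $Q\in\mathcal Q$, let $c_Q$ be the centroid of one clique that defines it. We have shown that
$$\big|\langle x,c_Q\rangle-\mathbf 1_{x\in Q}\big|\le\varepsilon,\qquad \big|\langle c_Q,c_{Q'}\rangle-\mathbf 1_{Q=Q'}\big|\le\varepsilon \tag{2}$$
for all $x\in V$ and $Q,Q'\in\mathcal Q$.

### Step 2. Bessel's inequality survives rounding

For $w\in\mathbb Z^V$, write $\|w\|_1=\sum_x|w_x|$ and $w(Q)=\sum_{x\in Q}w_x$. Let $e_x$, for $x\in V$, be the standard basis of $\mathbb Z^V$.

**Lemma 2.** *Let $\mathcal F\subseteq\mathcal Q$, and suppose that each vertex lies in at most $m$ members of $\mathcal F$. If $w\in\mathbb Z^V$ and $(m+1)\|w\|_1<L$, then*
$$\sum_{Q\in\mathcal F}w(Q)^2\le w^TMw .$$

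*Proof.* Consider the vector
$$z=\sum_{x\in V}w_x\,x-\sum_{Q\in\mathcal F}w(Q)\,c_Q .$$
The absolute values of its coefficients sum to at most $(m+1)\|w\|_1<L$. Expand $\|z\|^2$ and replace every inner product by the nearest integer. By (2), the total changes by less than $\varepsilon L^2=1$, and it becomes
$$w^TMw-2\sum_{Q\in\mathcal F}w(Q)^2+\sum_{Q\in\mathcal F}w(Q)^2 .$$
This is an integer greater than $-1$, so it is nonnegative. ∎

Let $N$ be the $V\times\mathcal Q$ incidence matrix, and put $B=M-NN^T$.

**Corollary 3.**

1. *Every $Q\in\mathcal Q$ is a $(t^2+1)$-plex.*
2. *$w^TBw\ge0$ for all $w\in\mathbb Z^V$ with $\|w\|_1\le5$.*

*Proof.* (1) Suppose that $x\in Q$ is non-adjacent to $r=t^2+1$ other vertices $y_1,\dots,y_r$ of $Q$. Take $\mathcal F=\{Q\}$ and $w=te_x+\sum e_{y_i}$, so that $2\|w\|_1<L$. The matrix $M-J$ has diagonal entries $t$, nonpositive off-diagonal entries, and entry $-1$ at each $(x,y_i)$. Lemma 2 gives the contradiction
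$$0\le w^T(M-J)w\le t(t^2+r)-2tr=-t .$$

(2) No vertex $x$ lies in $\lambda+1$ members of $\mathcal Q$. Otherwise Lemma 2, applied to these members and $w=e_x$, would give $\lambda+1\le\lambda$. So we may apply Lemma 2 with $\mathcal F=\mathcal Q$ and $m=\lambda$. Since $5(\lambda+1)<L$, the claim follows. ∎

### Step 3. Every vertex lies in more than $s$ members of $\mathcal Q$

Fix a vertex $x$ and put $d=d(x)$. Let $W$ be a nonempty set of neighbours of $x$, inducing a graph of average degree $D$. Cauchy–Schwarz for $x$ and $\sum_{y\in W}y$ gives $|W|^2\le\lambda|W|(\lambda+D)$, that is,
$$|W|\le\lambda(\lambda+D). \tag{3}$$
In particular, an independent set of neighbours of $x$ has at most $\lambda^2$ vertices.

By Ramsey's theorem in the form of [ES], a graph on at least $\binom{n+k-1}{k}$ vertices contains an $n$-clique or an independent set of size $k+1$. Since $\binom{n+k-1}{k}\le n^k$, the number $R=n^{\lambda^2}$ has the following property:

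$$\text{every set of at least $R$ neighbours of $x$ contains an $n$-clique.}\tag{4}$$

Note that $K=2R+t(t^2+1)$.

Suppose that $x$ lies in at most $s$ members of $\mathcal Q$. The neighbours of $x$ outside these members contain no $n$-clique $C$, because $Q(C)$ would contain both $x$ and $C$. So there are fewer than $R$ of them.

Split the other neighbours into $s$ disjoint sets $P_1,\dots,P_s$, each either empty or contained in a member of $\mathcal Q$ through $x$. These members are $(t^2+1)$-plexes by Corollary 3(1), and
$$\sum_i|P_i|>d-R>d-K>0 .$$
Hence some $P_i$ has more than $(d-K)/s$ vertices, and (P) fails at $x$. Counting edges inside the $P_i$ and using Cauchy–Schwarz, we also get
$$d\cdot\bar d(G_x)\ \ge\ \sum_i|P_i|\big(|P_i|-t^2-1\big)\ \ge\ \frac{(d-R)^2}{s}-(t^2+1)d\ >\ d\cdot\frac{d-K}{s}.$$
So (D) fails at $x$ as well, a contradiction.

### Step 4. Reading off the structure

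The entry $B_{xx}$ equals $t+1$ minus the number of members of $\mathcal Q$ containing $x$. By Corollary 3(2) and Step 3,
$$0\le B_{xx}\le t-s\le1 .$$

If $v\in\mathbb Z^V$ satisfies $\|v\|_1\le2$ and $v^TBv=0$, then $Bv=0$. Indeed, for each vertex $z$, the integer $(Bv)_z$ satisfies
$$0\le(2v\pm e_z)^TB(2v\pm e_z)\le1\pm4(Bv)_z$$
for both signs. In particular, if $B_{xx}=0$, then row $x$ of $B$ is zero.

**Proof of (b).** If $s=t$, the diagonal of $B$ vanishes. So $B=0$, that is,
$$A+(t+1)I=NN^T .$$
The Hoffman graph with incidence matrix $N$ has special matrix $-(t+1)I$, so it is a sum of copies of $\mathfrak h^{(t+1)}$. The sets $\{Q\in\mathcal Q:x\in Q\}$, for $x\in V$, have size $t+1$. Two of them share one element if the corresponding vertices are adjacent, and none otherwise. They form the required linear hypergraph.

**Proof of (a).** Suppose that $x\ne y$ and that $B_{xy}$ is nonzero, with sign $\eta$. Then $B_{xx}=B_{yy}=1$, and $v=e_x-\eta e_y$ satisfies
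$$0\le v^TBv=2-2|B_{xy}|\le0.$$
Hence $Bv=0$, so rows $x$ and $y$ of $B$ agree up to sign. Since $B$ is symmetric, it follows that $B$ is block diagonal, with each block equal to $(0)$ or to $\sigma\sigma^T$ for a $\pm1$ vector $\sigma$.

For each block in which $\sigma$ is constant, append the indicator vector of the block to $N$ as a new column. This turns that block of $B=M-NN^T$ into zero and changes no other entry. Let $\mathfrak h$ be the Hoffman graph with slim graph $G$ and this enlarged incidence matrix. It is $t$-fat. The blocks of its special matrix $B-(t+1)I$ are $(-t-1)$ and matrices $\sigma\sigma^T-(t+1)I$ in which $\sigma$ takes both signs.

In a block of the second kind, each vertex has exactly $t$ fat neighbours, and
$$\text{distinct vertices $x,y$ have exactly $A_{xy}-\sigma_x\sigma_y$ common fat neighbours.}\tag{5}$$
Fix $y$ in the block. By (5), every vertex of the opposite sign shares a fat neighbour with $y$, while no two such vertices share a fat neighbour with each other. So there are at most $t$ of them.

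Thus each sign occurs at most $t$ times, and $\mathfrak h$ is a sum of members of $\mathfrak G(t)$. This completes the proof of the theorem. ∎

## 3. Two complements

### Smallest eigenvalue at least $-3$

Theorems 1.4 and 1.5 of [KYY] state the case $t=2$, $s=1$ with the family $\{\mathfrak f_1,\mathfrak f_2,\mathfrak f_3\}$ in place of $\mathfrak G(2)$, where:

- $\mathfrak f_1=\mathfrak h^{(3)}$;
- $\mathfrak f_2$ has slim vertices $x_1,x_2,y_1,y_2$, slim edges $x_1x_2$ and $y_1y_2$, and for each pair $(i,j)$ one fat vertex adjacent to $x_i$ and $y_j$;
- $\mathfrak f_3$ consists of two adjacent slim vertices with two common fat neighbours.

To obtain this form, consider a summand of $\mathfrak h$ other than $\mathfrak f_1$. By (5), vertices of equal sign are adjacent and share no fat neighbour.

If two vertices of opposite signs are adjacent, they share both of their fat neighbours. A third vertex would have to share a fat neighbour with one of them but not with the other, which is impossible. So the summand is $\mathfrak f_3$.

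Otherwise, any two vertices of opposite signs are non-adjacent and share exactly one fat neighbour. The summand is then an induced Hoffman subgraph of $\mathfrak f_2$.

Hence $\mathfrak h$ is a $2$-fat $\{\mathfrak f_1,\mathfrak f_2,\mathfrak f_3\}$-line Hoffman graph.

### A polynomial constant

The proof works with $K=2R+t(t^2+1)$ for any positive integer $R$ satisfying (4) at every vertex. It needs cliques of size only $n=(2\lambda)^6$. We can therefore improve $K$ by replacing Ramsey's theorem with the following result of Jin, Milojević, Tomon and Zhang [JMTZ, Theorem 1.2], which is used nowhere else in this paper.

> For each $\gamma\in(0,1/10)$ there is an integer $D_0>0$ such that every graph with average degree $D\ge D_0$ and $|\lambda_{\min}|\le D^{\gamma}$ contains a clique of size at least $D^{1-4\gamma}$.

**Corollary 4.** *The theorem holds with a constant $K=O(t^{12})$.*

*Proof.* Take $\gamma=1/11$ and $R=\lambda\big(\lambda+D_0+(2\lambda)^{11}\big)$. By (3), any set of at least $R$ neighbours of a vertex induces a graph of average degree $D\ge D_0+(2\lambda)^{11}$. By interlacing, this graph has $|\lambda_{\min}|\le\lambda\le D^{1/11}$. It therefore contains a clique of size at least $D^{7/11}\ge n$, so (4) holds. ∎
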